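\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Bmc}{\mathcal{B}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Rmc}{\mathcal{R}}
\newcommand{\preds}{\mathbf{P}}
\newcommand{\until}{\mathbin{\mathcal{U}}}
\newcommand{\since}{\mathbin{\mathcal{S}}}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\nc}{\ensuremath{\mathrm{NC}^1}}
\newcommand{\Sem}{\mathrm{Sem}}
\newcommand{\brave}{\mathrm{brave}}
\newcommand{\cqa}{\mathrm{CQA}}

\title{Inconsistency Handling in Propositional DatalogMTL:\\
A Short Proof of Tractability}
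\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit query entailment over inconsistent data in propositional DatalogMTL
on the integer timeline. Bienvenu, Bourgaux and Khodadaditaghanaki showed that
this task is \nc-complete in data complexity under the brave, CQA and
intersection semantics based on $s$-repairs, using automata that compare succinct
encodings of up to four datasets. Our first contribution is a short proof that
relies on no earlier result about DatalogMTL. We write the three semantics as
monadic second-order formulas over the uncompressed timeline, and evaluate any
such formula by repeated squaring in a finite monoid. Our second contribution,
obtained by changing one subformula, is the same bound for $i$- and $p$-repairs.
\end{abstract}

\section{Introduction}

DatalogMTL \citep{BKRXZ18} is a rule language for data in which each fact holds
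over a time interval. When the data contradicts the rules, queries can still be
answered by means of \emph{repairs}, which are maximal consistent parts of the
data. One may ask that a query follow from every repair (CQA semantics,
\citealp{ABC99}), from some repair (brave semantics, \citealp{BR13}), or from
what all repairs have in common (intersection semantics, \citealp{LLRRS10}).
\citet{BBK25} carried these semantics over to DatalogMTL, where a repair may
delete whole facts ($s$-repairs), shrink intervals ($i$-repairs), or delete
single timepoints ($p$-repairs). The result highlighted in their conclusion,
Proposition~10, states that for propositional programs over $\Zbb$, entailment
under all three $s$-repair semantics is \nc-complete in data complexity, and
hence tractable.

The main obstacle is that endpoints are written in binary, so the data can span
exponentially many timepoints. For consistency checking, \citet{WCKK20} cut the
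timeline at the endpoints and run an automaton on the resulting succinct word,
whose letters record which arithmetic progressions contain the length of each
segment. \citet{BBK25} adapt this automaton and then quantify over repairs
\emph{inside the succinct encoding}. This calls for words with up to four
tracks, markers for the two ends of each fact, a well-formedness condition, a
decoding of words into datasets, a syntactic test for inclusion, and a separate
construction and correctness proof for each semantics. We know of no other proof.

In this paper, we take the two steps in the opposite order: we quantify first and
compress last. On the uncompressed timeline, datasets, repairs and models are all
tuples of sets of integers. The definition of each semantics is then already a
formula of monadic second-order logic (MSO), as Section~\ref{sec:repairs} shows.
In Section~\ref{sec:complexity}, we evaluate an arbitrary fixed MSO formula on
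sets given by binary intervals. That step does not mention rules or repairs, and
it only ever encodes the input. It also treats unbounded intervals without any
theory of automata on infinite words. Finally, we obtain the same bound for $i$-
and $p$-repairs, which answers, for the propositional fragment, a question of
\citet{BBK25} about tractability beyond $s$-repairs. (Over a dense timeline, the
computation of $p$-repairs has been studied by \citet{K26}.)

The tools we combine are known. MSO descriptions of repairs are used by
\citet{HHMM24} for atemporal databases of bounded treewidth. \citet{AKKRWZ21}
show that ontology-mediated queries in linear temporal logic are MSO-rewritable
and in \nc, in a setting without repairs or succinct intervals, and our hardness
reduction follows their simulation of an automaton by Horn rules.
Lemma~\ref{lem:monoid} is a simple case of the composition method of
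\citet{Shelah75}, and we reproduce its usual powerset proof, cf.\
\citep{CCP18,Boj20}. Cutting the timeline at the endpoints is due to
\citet{WCKK20}, and \citet{LW19} observe that products with binary exponents in a
finite group can be evaluated in \nc.

The appendix contains complete proofs. They use only the three textbook facts on
circuits listed at the end of Section~\ref{sec:prelim}.

\section{Preliminaries: Propositional DatalogMTL}\label{sec:prelim}

We follow the definitions of \citet{BBK25}, specialized to nullary predicates
(\emph{propositions}) and to the timeline $\Zbb$.

\paragraph{Intervals}
An \emph{interval} is a convex subset of $\Zbb$, written with round or square
brackets and endpoints from $\Zbb\cup\{-\infty,\infty\}$. Two notations for the
same set count as the same interval. A \emph{range} is an interval of
non-negative integers.

\paragraph{Syntax}
With $P$ a proposition and $\varrho$ a range, \emph{literals} are given by
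\[
A ::= P \mid \top \mid \boxplus_\varrho A \mid \boxminus_\varrho A \mid
\lozenge^+_\varrho A \mid \lozenge^-_\varrho A \mid
A \until_\varrho A \mid A \since_\varrho A .
\]
A \emph{program} $\Pi$ is a finite set of rules
$H\leftarrow A_1\land\dots\land A_k$, where the $A_j$ are literals and $H$ is
$\bot$ or a literal whose only operators are boxes. A \emph{fact} has the form
$P@\iota$ with $\iota$ a non-empty interval, and a \emph{dataset} is a finite set
of facts. A possibly infinite set of facts $\Bmc$ is in \emph{normal form} if it
has no two distinct facts $P@\iota$, $P@\iota'$ such that $\iota\cup\iota'$ is an
interval. We put $\Bmc_P=\bigcup\{\iota\mid P@\iota\in\Bmc\}$ and
$\vec\Bmc=(\Bmc_P)_P$. Tuples of sets are compared and intersected componentwise.

\paragraph{Semantics}
An \emph{interpretation} is a tuple $\vec M=(M_P)_P$ of subsets of $\Zbb$. The
literal $\top$ always holds, $\bot$ never does, and
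\begin{align*}
\vec M,t&\models P &&\text{iff } t\in M_P,\\
\vec M,t&\models \boxplus_\varrho A &&\text{iff } \vec M,t'\models A
  \text{ for all $t'$ with } t'-t\in\varrho,\\
\vec M,t&\models \lozenge^+_\varrho A &&\text{iff } \vec M,t'\models A
  \text{ for some $t'$ with } t'-t\in\varrho,\\
\vec M,t&\models A\until_\varrho A' &&\text{iff } \vec M,t'\models A'
  \text{ for some $t'$ with } t'-t\in\varrho\\
&&&\text{such that } \vec M,s\models A \text{ for all $s$ strictly between $t$ and $t'$.}
\end{align*}
The clauses for $\boxminus$, $\lozenge^-$ and $\since$ have $t-t'$ in place of
$t'-t$. We call $\vec M$ a \emph{model} of $\Pi$ if the head of each rule holds
at every timepoint at which its body holds, and a model of $\Bmc$ if
$\vec\Bmc\subseteq\vec M$. The set $\Bmc$ is \emph{$\Pi$-consistent} if $\Pi$ and
$\Bmc$ have a common model, and $(\Bmc,\Pi)\models Q@\iota$ means that
$\iota\subseteq M_Q$ in every common model. As in \citep{BBK25}, programs are
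assumed to have a model and input datasets to be in normal form.

\paragraph{Repairs}
The three kinds of repair come from three ways of comparing sets of facts.

\begin{definition}[Repairs]
For sets of facts $\Bmc$ and $\Bmc'$, we write
\begin{itemize}
\item $\Bmc\sqsubseteq^p\Bmc'$ if $\vec\Bmc\subseteq\vec\Bmc'$;
\item $\Bmc\sqsubseteq^i\Bmc'$ if $\Bmc\sqsubseteq^p\Bmc'$ and each
  $P@\iota'\in\Bmc'$ has at most one $P@\iota\in\Bmc$ with $\iota\subseteq\iota'$;
\item $\Bmc\sqsubseteq^s\Bmc'$ if $\Bmc\sqsubseteq^i\Bmc'$ and $\Bmc\subseteq\Bmc'$.
\end{itemize}
For $x\in\{p,i,s\}$, $\Bmc\sqsubset^x\Bmc'$ means that $\Bmc\sqsubseteq^x\Bmc'$
and $\vec\Bmc\neq\vec\Bmc'$. An \emph{$x$-repair} of a dataset $\Dmc$ is a
$\Pi$-consistent $\Rmc\sqsubseteq^x\Dmc$ in normal form such that no
$\Pi$-consistent $\Rmc'$ satisfies $\Rmc\sqsubset^x\Rmc'\sqsubseteq^x\Dmc$.
\end{definition}

\begin{definition}[Repair-based semantics]
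Suppose that $\Dmc$ has an $x$-repair. We write
$(\Dmc,\Pi)\models^x_\brave Q@\iota$ if $(\Rmc,\Pi)\models Q@\iota$ for some
$x$-repair $\Rmc$, and $(\Dmc,\Pi)\models^x_\cqa Q@\iota$ if this holds for every
$x$-repair. We write $(\Dmc,\Pi)\models^x_\cap Q@\iota$ if
$(\mathcal I,\Pi)\models Q@\iota$, where $\mathcal I$ consists of the facts
$P@\{t\}$ such that $t\in\Rmc_P$ for every $x$-repair $\Rmc$.
\end{definition}

\begin{example}\label{ex:running}
A heater cannot be both on and off, and it is warm once it has been on at three
consecutive timepoints:
\[
\Pi=\{\bot\leftarrow\mn{On}\land\mn{Off},\ \
\mn{Warm}\leftarrow\boxminus_{[0,2]}\mn{On}\},\qquad
\Dmc=\{\mn{On}@[0,1000],\ \mn{Off}@[900,\infty)\}.
\]
Each of the two facts forms an $s$-repair. So $\mn{Warm}@[2,500]$ is entailed
under the $s$-brave semantics, but not under the $s$-CQA or $s$-intersection
semantics.
\end{example}

\paragraph{Complexity}
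We fix $\Pi$ and $Q$. The input consists of $\Dmc$ and $\iota$, with integers in
binary. Let $\preds$ be the finite set consisting of $Q$ and the propositions of
$\Pi$. Facts over other predicates affect neither consistency nor the entailment
of $Q$, and they are simply added to every repair. We therefore ignore them and
index all tuples by $\preds$.

Circuit classes are \textsc{DLogTime}-uniform, so that
$\nc\subseteq\textsc{PTime}$. We use the following standard facts
\citep{Barrington89,BIS90,Vollmer99}.
\begin{description}
\item[(C1)] Counting, and the addition, subtraction and comparison of binary
  integers, are in \nc. The \nc-computable functions are closed under composition.
\item[(C2)] Every regular language is in \nc.
\item[(C3)] Deciding whether a given product of elements of the symmetric group
  $S_5$ is the identity is \nc-hard under $\mathrm{AC}^0$ reductions.
\end{description}

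\section{Repairs as Sets of Timepoints}\label{sec:repairs}

In this section, we express the $s$-repair semantics in MSO over $(\Zbb,<)$.

\paragraph{The logic}
We take MSO formulas to have set variables only. They are built with $\neg$,
$\land$ and $\exists$ from the atoms $X\subseteq Y$ and $X\prec Y$, the latter
meaning that some element of $X$ is smaller than some element of $Y$. Variables
$t,t',\dots$ for timepoints abbreviate variables restricted to singletons, which
are defined by $\neg(X\prec X)\land\exists Y\,\neg(X\subseteq Y)$. Then $t\in X$
is $t\subseteq X$, and $t<t'$ is $t\prec t'$.

\paragraph{Models}
For a fixed $c\geq0$, the condition $t'-t\geq c$ says that
$t\leq z_0<\dots<z_c\leq t'$ for some $z_0,\dots,z_c$. For a fixed range
$\varrho$, the condition $t'-t\in\varrho$ is a Boolean combination of such
conditions. Hence the clauses of Section~\ref{sec:prelim} inductively turn each
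literal $A$, as well as $\bot$, into a formula $A^*(\vec M,t)$ that defines
$\vec M,t\models A$. The models of $\Pi$ are then defined by the conjunction
$\mn{Mod}(\vec M)$ of the formulas
$\forall t\,(A_1^*\land\dots\land A_k^*\to H^*)$, one for each rule.

\paragraph{Repairs and semantics}
We use free variables $\vec D=(D_P)_{P\in\preds}$ for the dataset and $J$ for the
query interval. The first formula below says that $\vec R$ keeps or drops each
fact as a whole. The others transcribe the definitions.
\begin{align*}
\mn{Sub}(\vec R) &:= \vec R\subseteq\vec D\ \land
  \bigwedge_{P\in\preds}\forall t,t'\in D_P\,
  \bigl(t'-t=1\to(t\in R_P\leftrightarrow t'\in R_P)\bigr)\\
\mn{Con}(\vec R) &:= \exists\vec M\,\bigl(\mn{Mod}(\vec M)\land\vec R\subseteq\vec M\bigr)\\
\mn{Ent}(\vec R) &:= \forall\vec M\,\bigl(\mn{Mod}(\vec M)\land\vec R\subseteq\vec M
  \to J\subseteq M_Q\bigr)\\
\mn{Rep}(\vec R) &:= \mn{Sub}(\vec R)\land\mn{Con}(\vec R)\land
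  \forall\vec S\,\bigl(\mn{Sub}(\vec S)\land\mn{Con}(\vec S)\land\vec R\subseteq\vec S
  \to\vec S\subseteq\vec R\bigr)\\[1ex]
\varphi_\brave &:= \exists\vec R\,\bigl(\mn{Rep}(\vec R)\land\mn{Ent}(\vec R)\bigr)\\
\varphi_\cqa &:= \forall\vec R\,\bigl(\mn{Rep}(\vec R)\to\mn{Ent}(\vec R)\bigr)\\
\varphi_\cap &:= \exists\vec I\,\bigl(\mn{Ent}(\vec I)\land
  \forall\vec R\,(\mn{Rep}(\vec R)\to\vec I\subseteq\vec R)\bigr)
\end{align*}
These formulas depend only on $\Pi$ and $Q$.

\begin{restatable}{proposition}{PropDefinable}\label{prop:definable}
For every $\Sem\in\{\brave,\cqa,\cap\}$, dataset $\Dmc$ and interval $\iota$, we
have $(\Dmc,\Pi)\models^s_\Sem Q@\iota$ iff $\varphi_\Sem$ holds in $(\Zbb,<)$
with $\vec D=\vec\Dmc$ and $J=\iota$.
\end{restatable}

\section{Data Complexity Analysis}\label{sec:complexity}

We first show how to evaluate any fixed formula, and then apply this to the
formulas above.

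\subsection{Evaluating Formulas on Interval Data}

Let $V$ be a finite set of variables. A \emph{word} over $V$ is a linear order,
possibly empty or infinite, whose positions are labelled by subsets of $V$
(\emph{letters}). Isomorphic words are identified. A word interprets $X\in V$ as
the set of positions whose label contains $X$. We write $\varepsilon$ for the
empty word and $uv$ for $u$ followed by $v$. The words $a^{-\omega}$ and
$a^\omega$ are the negative and the non-negative integers, respectively, with
every position labelled $a$.

The truth of a formula can be computed piece by piece in a finite monoid.

\begin{restatable}{lemma}{LemMonoid}\label{lem:monoid}
For every MSO formula $\varphi$ with free variables in $V$, there are a finite
monoid $K$ with neutral element $e$, a set $F\subseteq K$, and a map $h$ from
words over $V$ to $K$ such that, for all words $u,v,w$,
\[
h(\varepsilon)=e,\qquad h(uv)=h(u)h(v),\qquad w\models\varphi\ \text{ iff }\ h(w)\in F.
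\]
\end{restatable}

The words that arise from our inputs have finitely many changes of label. A
\emph{code} is a finite string $a_0\,a_1\beta_1\cdots a_m\beta_m\,a_{m+1}$, where
$m\geq0$, the $a_j$ are letters, and $\beta_j$ is a binary numeral for some
$n_j\geq0$, most significant bit first and possibly with leading zeros. It
\emph{denotes} the word
$a_0^{-\omega}\,a_1^{n_1}\cdots a_m^{n_m}\,a_{m+1}^{\omega}$.

\begin{example}
Take the dataset of Example~\ref{ex:running} and $\iota=[2,500]$. With the
letters $a=\{D_{\mn{On}}\}$, $b=\{D_{\mn{On}},J\}$,
$c=\{D_{\mn{On}},D_{\mn{Off}}\}$ and $d=\{D_{\mn{Off}}\}$, the timeline is the
word $\emptyset^{-\omega}a^2\,b^{499}a^{399}c^{101}d^\omega$. One of its codes is
$\emptyset\ a\,10\ b\,111110011\ a\,110001111\ c\,1100101\ d$.
\end{example}

A power in a finite monoid can be computed by repeated squaring, with finite
memory, while reading the bits of the exponent. This is all we need to handle the
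binary encoding.

\begin{restatable}{lemma}{LemAutomaton}\label{lem:automaton}
For every MSO formula $\varphi$ with free variables in $V$, there is a finite
automaton that accepts a code iff the word it denotes satisfies $\varphi$.
\end{restatable}

It remains to produce a code, which is done by sorting the endpoints.

\begin{restatable}{proposition}{PropEvaluation}\label{prop:evaluation}
For every fixed MSO formula $\varphi$, the following problem is in \nc: given,
for each free variable, a finite union of intervals with binary or infinite
endpoints, decide whether $\varphi$ holds of these sets in $(\Zbb,<)$.
\end{restatable}

\begin{remark}
The automaton of Lemma~\ref{lem:automaton} uses the finitely many values
$h(a^{-\omega})$ and $h(a^\omega)$. They depend only on $\varphi$, so a data
complexity bound needs only their existence. They can also be computed from
$\varphi$: each condition $h(w)=k$ is MSO-definable, by the induction that proves
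Lemma~\ref{lem:monoid}, and the MSO theory of $(\mathbb N,<)$ is decidable
\citep{Buchi62}. Our proofs do not use this.
\end{remark}

\subsection{Results for $s$-Repairs}

Propositions~\ref{prop:definable} and~\ref{prop:evaluation} together give the
upper bound in our main result, which is Proposition~10 of \citet{BBK25}. The
dataset and the query interval may both be unbounded.

\begin{restatable}{proposition}{PropMain}\label{prop:main}
Over $\Zbb$, query entailment in propositional DatalogMTL is \nc-complete in data
complexity under each of the $s$-brave, $s$-CQA and $s$-intersection semantics.
In particular, it is in \textsc{PTime}.
\end{restatable}

\subsection{Results for $i$- and $p$-Repairs}

The kind of repair enters our formulas only through $\mn{Sub}$, so the other two
kinds need no new construction. Since $i$- and $p$-repairs may fail to exist
\citep{BBK25}, we also consider their existence, and we count a query as not
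entailed when there is no repair.

\begin{restatable}{proposition}{PropOther}\label{prop:other}
Let $x\in\{i,p\}$. For propositional DatalogMTL over $\Zbb$ and in data
complexity, the existence of an $x$-repair is in \nc, and query entailment is
\nc-complete under each of the $x$-brave, $x$-CQA and $x$-intersection semantics.
\end{restatable}

For comparison, the upper bounds that \citet{BBK25} obtain for this fragment
require bounded intervals, and are NP or $\Pi^p_2$ for $x=i$ and
\textsc{ExpSpace} for $x=p$.

\section{Conclusion and Future Work}

The tractability of repair-based semantics for propositional DatalogMTL over
$\Zbb$ follows from two independent observations. The semantics are MSO-definable
on the timeline, and a fixed MSO formula can be evaluated in \nc\ on sets given
by binary intervals. Keeping these apart removes the need to encode repairs
succinctly, and covers all three kinds of repair.

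Each quantifier increases the size of our monoid exponentially, so the proof
gives no useful bound in terms of the program. Determining the combined
complexity is one direction for further work. Another is the study of repairs
that minimize the number of deleted facts or timepoints, since MSO cannot compare
cardinalities.

\appendix

\section{Proofs for Section~\ref{sec:repairs}}

\PropDefinable*
\begin{proof}
As $\Dmc$ is in normal form, the intervals of its $P$-facts are pairwise disjoint
and non-adjacent, so they are the maximal intervals of $\Dmc_P$. This has two
consequences.

First, subsets of $\Dmc$ are in normal form, and on them $\sqsubseteq^s$ is
$\subseteq$ and $\sqsubset^s$ is $\subsetneq$. The $s$-repairs are thus the
maximal $\Pi$-consistent subsets of $\Dmc$. At least one exists, since $\Dmc$ is
finite and $\emptyset$ is $\Pi$-consistent.

Second, $\mn{Sub}(\vec R)$ holds iff each $R_P$ is a union of maximal intervals
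of $\Dmc_P$, because any two points of an interval are linked by finitely many
steps of length one. So $\Bmc\mapsto\vec\Bmc$ is an order isomorphism from the
subsets of $\Dmc$ onto the tuples that satisfy $\mn{Sub}$.

By definition, $\mn{Con}(\vec\Bmc)$ says that $\Bmc$ is $\Pi$-consistent, and
$\mn{Ent}(\vec\Bmc)$ that $(\Bmc,\Pi)\models Q@\iota$. Hence $\mn{Rep}$ holds
exactly of the tuples of $s$-repairs, which proves the claim for the brave and
CQA semantics. Finally, $\mn{Ent}$ remains true when its argument grows. So it
holds of some tuple contained in all these tuples iff it holds of their
intersection, which is $\vec{\mathcal I}$.
\end{proof}

\section{Proofs for Section~\ref{sec:complexity}}

\LemMonoid*
\begin{proof}
We use induction on $\varphi$, for all $V$ at once.
\begin{itemize}
\item For $X\subseteq Y$, take $K=(\{0,1\},\land)$ and $F=\{1\}$, and let $h(w)$
be the truth value of the atom in $w$.

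\item For $X\prec Y$, let $K$ be the monoid of Boolean $3\times3$ matrices and put
\[
h(w)=\begin{pmatrix}1&[X\neq\emptyset]&[X\prec Y]\\0&1&[Y\neq\emptyset]\\0&0&1\end{pmatrix},
\]
where brackets denote truth values in $w$. Then $h(uv)=h(u)h(v)$, since
$X\prec Y$ holds in $uv$ iff it holds in $u$, or it holds in $v$, or $X$ meets
$u$ and $Y$ meets $v$. The set $F$ consists of the matrices with top right
entry~$1$.

\item For $\neg\psi$, keep the monoid and map of $\psi$, and complement $F$. For
$\psi_1\land\psi_2$, take $K_1\times K_2$, $F_1\times F_2$ and
$h(w)=(h_1(w),h_2(w))$.

\item For $\exists X\,\psi$, rename $X$ so that $X\notin V$, and take
$K',F',h'$ for $\psi$ and $V\cup\{X\}$. Let $K$ be the powerset of $K'$, with
product $ST=\{st\mid s\in S,\,t\in T\}$ and neutral element
$\{h'(\varepsilon)\}$. Put
\[
h(w)=\{h'(w[Z])\mid Z\text{ is a set of positions of }w\},
\]
where $w[Z]$ is $w$ with $X$ added to the labels of the positions in $Z$.
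Choosing a set of positions in $uv$ amounts to choosing one in $u$ and,
independently, one in $v$. Hence $h(uv)=h(u)h(v)$. The set $F$ consists of the
subsets of $K'$ that meet $F'$.\qedhere
\end{itemize}
\end{proof}

\LemAutomaton*
\begin{proof}
Take $K,e,F,h$ from Lemma~\ref{lem:monoid}. Besides its initial state, the
automaton has the states $(y,z,a)$, where $y,z\in K$ and $a$ is a letter. On the
first letter $a_0$ it moves to $(h(a_0^{-\omega}),e,a_0)$, and afterwards
\[
(y,z,a)\xrightarrow{\ \text{letter }b\ }(yz,\,e,\,b),\qquad\qquad
(y,z,a)\xrightarrow{\ \text{bit }d\ }(y,\,z^2h(a)^d,\,a).
\]
A state $(y,z,a)$ is accepting if $y\,h(a^\omega)\in F$.

Reading a bit $d$ changes $z=h(a)^n$ into $h(a)^{2n+d}$. Reading $\beta_j$
therefore changes $z=e$ into $h(a_j)^{n_j}=h(a_j^{n_j})$, and the next letter
multiplies this value into $y$. So the run on a code ends in the state
$(y,e,a_{m+1})$ with $y=h(a_0^{-\omega}a_1^{n_1}\cdots a_m^{n_m})$. Then
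$y\,h(a_{m+1}^\omega)$ is the image under $h$ of the denoted word, and it lies in
$F$ iff this word satisfies $\varphi$.
\end{proof}

\PropEvaluation*
\begin{proof}
Write each input interval as $\{t\in\Zbb\mid l\leq t<r\}$, adding $1$ to an
endpoint where necessary. Let $t_0\leq\dots\leq t_m$ list $0$ and all the finite
values $l$ and $r$, with repetitions. Let $\lambda(t)$ be the set of variables
whose given value contains $t$. We have $\lambda(t-1)=\lambda(t)$ unless $t$ is
in the list, so $\Zbb$ labelled by $\lambda$ is the word
\[
\lambda(t_0-1)^{-\omega}\ \lambda(t_0)^{t_1-t_0}\cdots
\lambda(t_{m-1})^{t_m-t_{m-1}}\ \lambda(t_m)^{\omega}.
\]
By (C1), the corresponding code is computable in \nc. Indeed, the endpoints are
located in the input by counting delimiters. The index of an entry in the sorted
list is the number of entries that are smaller, or equal and earlier in the
input. Each exponent is a difference, and each label is a Boolean combination of
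comparisons with the endpoints. Extra copies of $0$ in the list and leading zeros
in the numerals make the length of the code depend only on the length of the
input. It remains to run the automaton of Lemma~\ref{lem:automaton} on the code,
which is in \nc\ by (C2).
\end{proof}

\PropMain*
\begin{proof}
For every fixed $\Pi$ and $Q$, membership follows from
Proposition~\ref{prop:definable} and Proposition~\ref{prop:evaluation} applied to
$\varphi_\Sem$.

For hardness, we reduce from (C3). The program is fixed, and the dataset encodes
the given elements $g_0,\dots,g_{n-1}$ of $S_5$:
\[
\Pi=\{B_{gg'}\leftarrow A_g\land\lozenge^+_{\{2\}}B_{g'}\mid g,g'\in S_5\},\qquad
\Dmc=\{A_{g_j}@\{2j\}\mid 0\leq j<n\}\cup\{B_{\mathrm{id}}@\{2n\}\}.
\]
The dataset is computable in $\mathrm{AC}^0$, and it is in normal form because
its timepoints are even. By downward induction on $j$, every model of $\Pi$ and
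$\Dmc$ makes $B_{g_j\cdots g_{n-1}}$ true at $2j$, for $0\leq j<n$. Conversely,
making only these atoms and the facts of $\Dmc$ true gives a model. Thus $\Dmc$
is $\Pi$-consistent and is its own unique repair. Under each of the three
semantics, the fixed query $B_{\mathrm{id}}@\{0\}$ is entailed iff
$g_0\cdots g_{n-1}=\mathrm{id}$.
\end{proof}

\PropOther*
\begin{proof}
Replace $\mn{Sub}$ in Section~\ref{sec:repairs} by
\begin{align*}
\mn{Sub}_p(\vec R)&:=\vec R\subseteq\vec D,\\
\mn{Sub}_i(\vec R)&:=\vec R\subseteq\vec D\ \land\bigwedge_{P\in\preds}
\forall t,t'\in R_P\,\bigl([t,t']\subseteq D_P\to[t,t']\subseteq R_P\bigr),
\end{align*}
where $[t,t']\subseteq X$ stands for $\forall z\,(t\leq z\leq t'\to z\in X)$. We
claim that $\mn{Rep}$ now holds exactly of the tuples of $x$-repairs. Note that
every tuple of subsets of $\Zbb$ is $\vec\Bmc$ for exactly one $\Bmc$ in normal
form, whose facts are given by the maximal intervals of the components.

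For $x=p$, the claim follows, since $\sqsubseteq^p$, $\sqsubset^p$ and
consistency depend only on tuples. For $x=i$, the sets $\Bmc\sqsubseteq^i\Dmc$
are those obtained by keeping at most one subinterval of each fact of $\Dmc$.
They are in normal form, and their tuples are exactly those that satisfy
$\mn{Sub}_i$. For two such sets, $\vec\Bmc\subseteq\vec\Bmc'$ implies
$\Bmc\sqsubseteq^i\Bmc'$: a fact of $\Bmc'$ lies inside a fact of $\Dmc$, which
contains at most one fact of $\Bmc$. So on these sets $\sqsubset^i$ is strict
inclusion of tuples, and the claim follows again.

The upper bounds are obtained by applying Proposition~\ref{prop:evaluation} to
$\exists\vec R\,\mn{Rep}(\vec R)$ and to its conjunction with $\varphi_\Sem$,
which is correct by the last paragraph of the proof of
Proposition~\ref{prop:definable}. The reduction for Proposition~\ref{prop:main}
gives the lower bounds, as a $\Pi$-consistent dataset is its own unique
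$x$-repair.
\end{proof}

\end{document}
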